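\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,bm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{problem}{Open problem}
\numberwithin{equation}{section}

\newcommand{\1}{\mathbf{1}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\e}{\epsilon}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Ran}{\mathscr{R}}
\newcommand{\capa}{\mathrm{cap}_{\bm{\Psi}}}
\newcommand{\En}{I_{\bm{\Psi}}}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}

\title[The capacity criterion for additive L\'evy processes]
  {A Short Proof of the Capacity Criterion\\ for Additive L\'evy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

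\begin{document}

\begin{abstract}
  Add together $N$ independent L\'evy processes in $\R^d$, each run
  with its own time parameter, to obtain a random field $\X$.
  Khoshnevisan and Xiao proved that, for a Borel set $F\subseteq\R^d$,
  the Minkowski sum $\X(\R^N_+)\oplus F$ has positive expected volume
  exactly when $F$ has positive capacity. We give a short proof of this
  theorem, with no conditions on the processes or on $F$. It needs no
  martingales, filtrations, or maximal inequalities. The main step is
  to cut one exponentially killed path into three independent pieces
  and apply the Cauchy--Schwarz inequality twice. The proof also
  compares volume and capacity with explicit constants.
\end{abstract}
\maketitle

\section{\bf Introduction}

\subsection{Background}
A Brownian path has positive Lebesgue measure on the line, and measure
zero in every higher dimension. For a L\'evy process in $\R^d$ with
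exponent $\Psi$, the two alternatives are distinguished by the
integrability of $\Re(1+\Psi)^{-1}$; this is due to Kesten (1969) and
Bretagnolle (1971). Hawkes (1984) treats the sum of the range and a
general set $F$, where the answer is expressed by a capacity of $F$.

Questions about several independent paths are harder, because a process
with several time parameters has no first hitting time at which to
apply the Markov property. Fitzsimmons and Salisbury (1989) overcame
this obstacle for products of Markov processes that have potential
densities. Salisbury (1996) explains their method for Markov chains, and
Lyons, Peres, and Schramm (2003, Theorem 3.1) give a simplified version
for two chains. For capacity estimates on sums of random sets in the
lattice, see Asselah, Okada, Schapira, and Sousi (2023) and Bai, Chen,
and Peres (2024).

Our subject is the sum of arbitrary L\'evy processes. Throughout,
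$X_1,\ldots,X_N$ are independent L\'evy processes in $\R^d$, with cadlag
paths that start at zero, and
$\E\exp(i\xi\cdot X_j(t))=\exp(-t\Psi_j(\xi))$.
The associated \emph{additive L\'evy process} is
\begin{equation}
  \X(\bm t):=X_1(t_1)+\cdots+X_N(t_N)\qquad(\bm t\in\R^N_+).
\end{equation}

\subsection{The main results}
We write $\lambda_k$ for Lebesgue measure on $\R^k$, and
$A\oplus F:=\{a+y:\,a\in A,\ y\in F\}$. A finite measure $\mu$ on $\R^d$
has Fourier transform $\hat\mu(\xi):=\int e^{i\xi\cdot y}\mu(dy)$ and
\emph{energy}
\begin{equation}
  \En(\mu):=\frac{1}{(2\pi)^d}\int_{\R^d}|\hat\mu(\xi)|^2
  \prod_{j=1}^N\Re\left(\frac{1}{1+\Psi_j(\xi)}\right)d\xi.
\end{equation}
An integrable function $f\ge0$ is identified with the measure
$f(y)\,dy$. The \emph{capacity} of a Borel set $F$ is
\begin{equation}
  \capa(F):=\sup_{\mu\in\mathscr{P}_c(F)}\frac{1}{\En(\mu)},
\end{equation}
where $\mathscr{P}_c(F)$ consists of the probability measures that are
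carried by a compact subset of $F$. Here $1/\infty:=0$ and
$\sup\varnothing:=0$.

\begin{theorem}[Khoshnevisan and Xiao, 2009, Theorem 1.1]\label{th:main}
  For every additive L\'evy process $\X$ and every Borel set
  $F\subseteq\R^d$,
  \begin{equation}
    \E\left[\lambda_d\left(\X(\R^N_+)\oplus F\right)\right]>0
    \quad\Longleftrightarrow\quad\capa(F)>0.
  \end{equation}
\end{theorem}

We obtain this from a quantitative statement. Let
$\zeta_1,\ldots,\zeta_N$ be independent mean-one exponential variables,
independent also of $\X$, and put
\begin{equation}
  T:=[0\,,\zeta_1)\times\cdots\times[0\,,\zeta_N),\qquad \Ran:=\X(T).
\end{equation}

\begin{theorem}\label{th:killed}
  For every Borel set $F\subseteq\R^d$,
  \begin{equation}\label{eq:killed}
    2^{-N}\capa(F)\le\E\left[\lambda_d(\Ran\oplus F)\right]
    \le 8^N\capa(F).
  \end{equation}
\end{theorem}

\begin{remark}
  The constant $2^{-N}$ is attained. Take $d=N$, $F=\{0\}$, and
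  $X_j(t)=te_j$, where $e_j$ is the $j$th coordinate vector. Then
  $\E[\lambda_d(\Ran)]=1$ and $\capa(F)=2^N$.\qed
\end{remark}

The difficult half of Theorem \ref{th:main} is that positive volume
forces positive capacity. Khoshnevisan, Xiao, and Zhong (2003) proved it
under an additional inequality for the exponents. Khoshnevisan and Xiao
(2009) removed that condition. They extend $\X$ to all of $\R^N$ and
establish a Markov property, under an infinite measure, for each of $2^N$
partial orders. They then use the commutation of the corresponding
filtrations, together with the regularity theorem and the maximal
inequality for multiparameter martingales. Independently, Yang (2007a)
settled the case $F=\{0\}$ by changing the signs of the $X_j$'s, and Yang
(2007b) extended that device to a result that includes Theorem
\ref{th:main}. Both of his arguments rest on the multiparameter
martingale estimates of the 2003 paper.

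Here all of that theory is replaced by Lemma \ref{lem:one}, an elementary
inequality for a single path. It says that a random weight along the
path can be replaced by its mean at the cost of a factor $4$ in $L^2$.
We apply it to the $N$ paths in turn.

The idea behind the lemma belongs to Fitzsimmons and Salisbury (1989):
project a random measure onto the past and then the future of each
process, losing only a constant factor each time. Each such step is
modeled on the classical $L^2$ bound for dual optional projections
(Dellacherie and Meyer, 1982, Chapter VI). Our contribution is the form
that this idea takes for exponentially killed L\'evy paths. There the
past and the future are independent copies of the whole path, so each
projection is an ordinary integral over one variable. Moreover, the
averaged weight does not depend on time, and the second moment that it
produces is exactly $2^N$ times its energy. Thus neither potential
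densities nor symmetry are needed. The second-moment proof of the easy
half is standard, and the use of a measurably selected hitting point is
taken from the two papers of Khoshnevisan and his coauthors cited above.

Apart from Plancherel's theorem and basic measure theory, we quote only
the measurable selection theorem, which is stated in
\S\ref{sec:proof}. Section \ref{sec:paths} contains two computations for
killed paths, \S\ref{sec:avg} proves the averaging inequality, and
\S\ref{sec:proof} deduces the two theorems. Our argument leaves one
natural question unanswered.

\begin{problem}
  What is the smallest constant that can replace $8^N$ in
  \eqref{eq:killed}?
\end{problem}

\section{\bf Killed L\'evy paths}\label{sec:paths}

A \emph{path} is a cadlag function $w:[0\,,\zeta(w)]\to\R^d$ with
$w(0)=0$ and lifetime $\zeta(w)\in(0\,,\infty)$. Its displacement is
$\Delta w:=w(\zeta(w))$. If we hold each path constant after its
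lifetime, then the set $W$ of paths becomes a Borel subset of the product
of $(0\,,\infty)$ and the Skorohod space. In particular, $W$ is a
standard Borel space, and $(w\,,t)\mapsto w(t)$ is measurable.

The \emph{concatenation} $uv$ of two paths has lifetime
$\zeta(u)+\zeta(v)$. It agrees with $u$ up to time $\zeta(u)$, and
$(uv)(\zeta(u)+r):=\Delta u+v(r)$ for $0\le r\le\zeta(v)$. This operation
is associative. The map
\begin{equation}\label{eq:bijection}
  (u\,,v)\longmapsto(uv\,,\zeta(u))
\end{equation}
is a bijection from $W^2$ onto $\{(w\,,t):\,0<t<\zeta(w)\}$, and is
measurable in both directions; its inverse cuts $w$ at time $t$.

A \emph{killed copy} of a L\'evy process $X$ is a random path distributed
as the restriction of $X$ to $[0\,,\zeta]$, where $\zeta$ is an
independent mean-one exponential variable. The following is a familiar
form of the lack of memory of $\zeta$.

\begin{lemma}\label{lem:cut}
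  Let $w,U,V,Z$ be independent killed copies of $X$. If $\Phi$ is
  measurable, and either nonnegative or bounded, then
  \begin{align}
    \E\int_0^{\zeta(w)}\Phi(w\,,t)\,dt
      &=\E\,\Phi\big(UV,\zeta(U)\big),\label{eq:cut1}\\
    \E\iint_{0<s<t<\zeta(w)}\Phi(w\,,s\,,t)\,ds\,dt
      &=\E\,\Phi\big(UVZ,\zeta(U),\zeta(UV)\big).\label{eq:cut2}
  \end{align}
\end{lemma}

\begin{proof}
  The vector $(\zeta(U),\zeta(UV),\zeta(UVZ))$ has density $e^{-r}$ on
  $\{(s\,,t\,,r):\,0<s<t<r\}$. Given that it equals $(s\,,t\,,r)$, the
  path $UVZ$ has the law of $X$ on $[0\,,r]$, since $X$ has stationary
  independent increments. This is \eqref{eq:cut2}. The same argument with
  two pieces gives \eqref{eq:cut1}.
\end{proof}

Let $\P_j$ be the law of a killed copy of $X_j$. Theorem \ref{th:killed}
involves only the killed paths, so we prove it on the space
$\Omega:=W^N$ with $\P:=\P_1\times\cdots\times\P_N$. For
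$\omega=(w_1\,,\ldots,w_N)$ we then have $\zeta_j=\zeta(w_j)$ and
$\X(\bm t)=\sum_j w_j(t_j)$ for $\bm t\in T=T(\omega)$.

Given a finite measure $\mu$ on $\R^d$, define the random measure
\begin{equation}\label{eq:O}
  O_\mu(A):=\int_T\int_{\R^d}\1_A\big(\X(\bm t)+y\big)\,\mu(dy)\,d\bm t.
\end{equation}
Its total mass is $\zeta_1\cdots\zeta_N\,\mu(\R^d)$, which has mean
$\mu(\R^d)$.

\begin{lemma}\label{lem:energy}
  For every finite measure $\mu$ on $\R^d$,
  \begin{equation}
    \frac{1}{(2\pi)^d}\,\E\int_{\R^d}\big|\widehat{O_\mu}(\xi)\big|^2d\xi
    =2^N\En(\mu).
  \end{equation}
\end{lemma}

\begin{proof}
  We have $\widehat{O_\mu}(\xi)=\hat\mu(\xi)\prod_j\int_0^{\zeta_j}
  e^{i\xi\cdot w_j(t)}\,dt$, and the factors are independent. If $V$ is a
  killed copy of $X_j$, then \eqref{eq:cut2} yields
  \begin{equation}
    \E\left|\int_0^{\zeta_j}e^{i\xi\cdot w_j(t)}\,dt\right|^2
    =2\Re\E\,e^{i\xi\cdot\Delta V}
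    =2\Re\left(\frac{1}{1+\Psi_j(\xi)}\right).
  \end{equation}
  Multiply over $j$ and integrate over $\xi$.
\end{proof}

\section{\bf An averaging inequality}\label{sec:avg}

Set $\M:=\P\times\lambda_d$, and let $\|\cdot\|$ and
$\langle\cdot\,,\cdot\rangle$ denote the norm and inner product of
$L^2(\M)$. Both are allowed to be infinite on nonnegative functions.

A \emph{weight} is a measurable function
$h(\omega\,,\bm t\,,y)\in[0\,,\infty]$ of $\omega\in\Omega$,
$\bm t\in T(\omega)$, and $y\in\R^d$. We associate to it
\begin{equation}\label{eq:S}
  (Sh)(\omega\,,x):=\int_T h\big(\omega\,,\bm t\,,x-\X(\bm t)\big)\,d\bm t,
  \qquad
  \bar h(y):=\E\int_T h(\omega\,,\bm t\,,y)\,d\bm t.
\end{equation}
A nonnegative measurable function of $y$ alone, such as $\bar h$, is
itself a weight.

\begin{proposition}\label{pr:avg}
  Every weight $h$ satisfies $\|S\bar h\|\le4^N\|Sh\|$.
\end{proposition}

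We begin with the case of one path.

\begin{lemma}\label{lem:one}
  If $N=1$, then every weight $h$ satisfies $\|S\bar h\|\le4\|Sh\|$.
\end{lemma}

\begin{proof}
  By monotone convergence, we may assume that
  $h\le n\1_{\{|y|\le n\}}$ for some $n$. Any weight $f$ with this bound
  has $\|Sf\|<\infty$, because $Sf\le n\zeta_1$ and $\int Sf\,dx$ is at
  most a constant multiple of $\zeta_1$.

  Using \eqref{eq:bijection}, and ignoring the single time $t=0$, we
  regard a weight as a function of two paths and a point. Thus
  $h(u\,,v\,,y)$ stands for $h(uv\,,\zeta(u)\,,y)$. Let $U,V,Z$ be
  independent killed copies of $X_1$, and define
  \begin{equation}
    g(u\,,y):=\E\,h(u\,,Z,y).
  \end{equation}
  This is a weight that does not depend on the second path. By
  \eqref{eq:cut1},
  \begin{equation}
    \bar h(y)=\E\,g(U,y).
  \end{equation}
  Both $g$ and $\bar h$ obey the same bound as $h$, so $Sg$ and $S\bar h$
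  have finite norms.

  For any two weights, $\langle Sf_1\,,Sf_2\rangle$ involves an integral
  over two times, $s$ for $f_1$ and $t$ for $f_2$. Denote by
  $Q(f_1\,,f_2)$ the contribution of the region $s<t$. Then
  \begin{equation}\label{eq:split}
    \langle Sf_1\,,Sf_2\rangle=Q(f_1\,,f_2)+Q(f_2\,,f_1),
  \end{equation}
  and both terms are nonnegative. The substitution $y=x-w_1(s)$, followed
  by \eqref{eq:cut2}, gives
  \begin{equation}\label{eq:Q}
    Q(f_1\,,f_2)=\int_{\R^d}
    \E\big[f_1(U,VZ,y)\,f_2(UV,Z,y-\Delta V)\big]\,dy.
  \end{equation}

  Take $f_1=g$ and $f_2=h$ in \eqref{eq:Q}. The first factor is $g(U,y)$,
  so $Z$ occurs only in the second factor. Integrating $Z$ out changes $h$
  into $g$. Hence $Q(g\,,h)=Q(g\,,g)$, and by \eqref{eq:split},
  \begin{equation}\label{eq:future}
    \|Sg\|^2=2Q(g\,,h)\le2\langle Sg\,,Sh\rangle\le2\|Sg\|\,\|Sh\|.
  \end{equation}

  Next take $f_1=g$ and $f_2=\bar h$. The second factor is
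  $\bar h(y-\Delta V)$, so $U$ occurs only in the first factor.
  Integrating $U$ out changes $g$ into $\bar h$. Hence
  $Q(g\,,\bar h)=Q(\bar h\,,\bar h)$, and
  \begin{equation}\label{eq:past}
    \|S\bar h\|^2=2Q(g\,,\bar h)\le2\langle Sg\,,S\bar h\rangle
    \le2\|Sg\|\,\|S\bar h\|.
  \end{equation}
  Since the norms are finite, \eqref{eq:past} and \eqref{eq:future} show
  that $\|S\bar h\|\le2\|Sg\|\le4\|Sh\|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:avg}]
  We average over one path at a time. Put $h_0:=h$ and
  \begin{equation}
    h_j(\omega\,,\bm t\,,y):=\int_W\int_0^{\zeta(w_j)}
    h_{j-1}(\omega\,,\bm t\,,y)\,dt_j\,\P_j(dw_j)\qquad(1\le j\le N).
  \end{equation}
  The weight $h_j$ does not depend on $(w_j\,,t_j)$, and $h_N=\bar h$ by
  Tonelli's theorem. So it is enough to show that
  $\|Sh_j\|\le4\|Sh_{j-1}\|$ for each $j$.

  Hold the paths $w_i$, $i\ne j$, fixed. Let $\bm t':=(t_i)_{i\ne j}$
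  range over $T':=\prod_{i\ne j}[0\,,\zeta_i)$, and consider the
  one-parameter weight
  \begin{equation}
    k(w_j\,,t_j\,,y):=\int_{T'}h_{j-1}\Big(\omega\,,\bm t\,,
    y-\sum_{i\ne j}w_i(t_i)\Big)\,d\bm t'.
  \end{equation}
  By Tonelli's theorem, its one-parameter average $\bar k$ is given by the
  same formula with $h_j$ in place of $h_{j-1}$. Consequently,
  \begin{equation}\begin{split}
    (Sh_{j-1})(\omega\,,x)
      &=\int_0^{\zeta_j}k\big(w_j\,,t_j\,,x-w_j(t_j)\big)\,dt_j,\\
    (Sh_j)(\omega\,,x)
      &=\int_0^{\zeta_j}\bar k\big(x-w_j(t_j)\big)\,dt_j.
  \end{split}\end{equation}
  Lemma \ref{lem:one}, applied to $X_j$ and $k$, now says that
  \begin{equation}
    \iint(Sh_j)^2\,dx\,\P_j(dw_j)\le16\iint(Sh_{j-1})^2\,dx\,\P_j(dw_j).
  \end{equation}
  It remains to integrate over the paths that were held fixed.
\end{proof}

\section{\bf Proofs of Theorems \ref{th:main} and \ref{th:killed}}
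\label{sec:proof}

Suppose that we decompose points $x$ as the sum of a point of $\Ran$ and
a remainder $Y$. The next proposition shows that $Y$ has a law of finite
energy, no matter how the decomposition is chosen.

\begin{proposition}\label{pr:select}
  Let $B\subseteq\Omega\times\R^d$ be a Borel set with
  $m:=\M(B)\in(0\,,\infty)$. Let $Y:B\to\R^d$ be a Borel map such that
  $x-Y(\omega\,,x)\in\Ran(\omega)$ for all $(\omega\,,x)\in B$. Then the
  probability measure $\mu:=m^{-1}\M\{Y\in\bullet\}$ satisfies
  $\En(\mu)\le8^N/m$.
\end{proposition}

\begin{proof}
  Fix $\e>0$. For $(\omega\,,x)\in B$, consider the set of times
  \begin{equation}
    J(\omega\,,x):=\big\{\bm t\in T:\ |x-\X(\bm t)-Y(\omega\,,x)|<\e\big\}.
  \end{equation}
  It is bounded and nonempty. By the right-continuity of the paths it
  contains a cube, so $0<\lambda_N(J(\omega\,,x))<\infty$. Let
  $p(\omega\,,\bullet\,,x):=\1_{J(\omega,x)}/\lambda_N(J(\omega\,,x))$ when
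  $(\omega\,,x)\in B$, and let $p:=0$ otherwise. Define
  \begin{equation}
    h(\omega\,,\bm t\,,y):=p\big(\omega\,,\bm t\,,y+\X(\bm t)\big),
    \qquad f_\e:=\bar h.
  \end{equation}
  Then $Sh=\1_B$, and so $\|Sh\|^2=m$.

  The substitution $x=y+\X(\bm t)$ shows that $\int f_\e(y)\,dy=m$ and
  \begin{equation}
    \hat f_\e(\xi)=\int_B\int_T e^{i\xi\cdot(x-\X(\bm t))}\,
    p(\omega\,,\bm t\,,x)\,d\bm t\;\M(d\omega\,dx).
  \end{equation}
  Wherever $p>0$, the point $x-\X(\bm t)$ is within $\e$ of $Y$.
  Therefore,
  \begin{equation}\label{eq:close}
    \big|\hat f_\e(\xi)-m\hat\mu(\xi)\big|\le m\e|\xi|
    \qquad\text{for all $\xi\in\R^d$}.
  \end{equation}

  By \eqref{eq:O} and \eqref{eq:S}, $(Sf_\e)(\omega\,,\bullet)$ is the
  density of $O_{f_\e}$. Lemma \ref{lem:energy}, Plancherel's theorem, and
  Proposition \ref{pr:avg} thus give
  \begin{equation}
    2^N\En(f_\e)=\|S\bar h\|^2\le16^N\|Sh\|^2=16^Nm.
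  \end{equation}
  Let $\e\downarrow0$. By \eqref{eq:close} and Fatou's lemma,
  $m^2\En(\mu)\le8^Nm$.
\end{proof}

To produce such a map $Y$ we use the Jankov--von Neumann selection
theorem and the universal measurability of analytic sets (Kechris, 1995,
Theorems 18.1 and 21.10), in the following form.
\begin{quote}\it
  Let $E$ and $E'$ be standard Borel spaces, let $\M$ be a $\sigma$-finite
  measure on $E$, and let $A$ be the projection on $E$ of a Borel set
  $\Gamma\subseteq E\times E'$. Then $A$ is measurable for the completion
  of $\M$. Moreover, there are a Borel set $A_0\subseteq A$ with
  $\M(A\setminus A_0)=0$, and a Borel map from $A_0$ to $E'$ whose graph
  lies in $\Gamma$.
\end{quote}
The first assertion, with Fubini's theorem, also shows that the
expectations in Theorems \ref{th:main} and \ref{th:killed} are well
defined.

\begin{proof}[Proof of Theorem \ref{th:killed}]
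  We start with the upper bound. Take $E:=\Omega\times\R^d$,
  $E':=\R^N_+\times\R^d$, and
  \begin{equation}
    \Gamma:=\big\{(\omega\,,x\,;\bm t\,,y):\ \bm t\in T(\omega),\
    y\in F,\ x=\X(\bm t)+y\big\}.
  \end{equation}
  The selection theorem provides a Borel set $A_0$ with
  $\M(A_0)=\E[\lambda_d(\Ran\oplus F)]$, and a Borel map $Y:A_0\to F$ with
  $x-Y(\omega\,,x)\in\Ran(\omega)$. For $n\ge1$ and Borel sets
  $C\subseteq\R^d$, let
  \begin{equation}
    B_n(C):=\big\{(\omega\,,x)\in A_0:\ |x|\le n,\ Y(\omega\,,x)\in C\big\}.
  \end{equation}
  If $C\subseteq F$ is compact and $\M(B_n(C))>0$, then Proposition
  \ref{pr:select} applies to $B_n(C)$, and its measure $\mu$ belongs to
  $\mathscr{P}_c(F)$. It follows that, for all compact $C\subseteq F$,
  \begin{equation}
    \M(B_n(C))\le8^N\capa(F).
  \end{equation}
  Now $C\mapsto\M(B_n(C))$ is a finite Borel measure on $\R^d$, and hence
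  is inner regular. So the same bound holds for $C=F$. Since
  $B_n(F)\uparrow A_0$ as $n\to\infty$, the upper bound follows.

  For the lower bound, let $\mu\in\mathscr{P}_c(F)$ have finite energy.
  By Lemma \ref{lem:energy} and Plancherel's theorem, $O_\mu$ almost
  surely has a square-integrable density $\ell$, and
  $\E\int\ell^2\,dx=2^N\En(\mu)$. The measure $O_\mu$ is carried by
  $\Ran\oplus F$, and its total mass has mean one. By the Cauchy--Schwarz
  inequality,
  \begin{equation}
    1=\left(\E\int_{\Ran\oplus F}\ell\,dx\right)^2
    \le\E\left[\lambda_d(\Ran\oplus F)\right]\cdot2^N\En(\mu).
  \end{equation}
  Divide by $2^N\En(\mu)$ and take the supremum over $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
  We return to the unkilled processes. The event $\{\min_j\zeta_j>n\}$ is
  independent of $\X$ and has probability $e^{-Nn}$. On that event $T$
  contains $[0\,,n]^N$. Hence, for every $n\ge1$,
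  \begin{equation}\begin{split}
    e^{-Nn}\,\E\left[\lambda_d\left(\X([0\,,n]^N)\oplus F\right)\right]
    &\le\E\left[\lambda_d(\Ran\oplus F)\right]\\
    &\le\E\left[\lambda_d\left(\X(\R^N_+)\oplus F\right)\right].
  \end{split}\end{equation}
  If $\capa(F)>0$, then the middle term is positive by Theorem
  \ref{th:killed}, and so is the last. If $\capa(F)=0$, then the middle
  term is zero. In that case the first term vanishes for every $n$, and
  the last vanishes by monotone convergence.
\end{proof}

\end{document}
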